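\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}
\numberwithin{equation}{section}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sA}{{\mathcal A}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A Short Proof of the BKMP Conjecture for $\mathbb{C}^3$]
{A Short Proof of the Bouchard-Klemm-Mari\~no-Pasquetti Conjecture for $\mathbb{C}^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove the Bouchard-Klemm-Mari\~no-Pasquetti conjecture for the
framed vertex without symmetrizing the Cut-Join Equation. One
derivative turns that equation into a Hopf equation for a current in
a single variable. One residue then gives the topological recursion,
for all genera and all numbers of points.
\end{abstract}

\maketitle

\section{Introduction}

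Bouchard, Klemm, Mari\~no and Pasquetti \cite{BKMP} conjectured that
the recursion of Eynard and Orantin \cite{EO1}, run on the mirror
curve of a toric Calabi-Yau threefold, produces the open
Gromov-Witten invariants of the threefold. For the framed vertex
$\mathbb{C}^3$ the invariants are Hodge integrals with three
$\lambda$ classes, the curve is $x=y^f(1-y)$, and the recursion was
written out in \cite{BM}. This case was proved by Chen \cite{C2} and
by Zhou \cite{Z}; see also \cite{Zhu}.

These proofs follow the work of Eynard, Mulase and Safnuk \cite{EMS}
on Hurwitz numbers. The Cut-Join Equation of Liu, Liu and Zhou
\cite{LLZ} is first symmetrized \cite{C1}, which gives an identity
in $n$ variables for every $g$ and $n$. Its terms are sorted by type
and by the position of the first variable, and each group is pushed
forward along $x$. Two types of residues in the recursion are then
evaluated, and the results are matched. Later work on Hurwitz
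problems \cite{DKOSS, DLPS, DKPS, DK} shortens the last step,
notably by means of the loop equations of \cite{BEO, BS}, but still
goes through the identities in $n$ variables. The result can also be
deduced from general theorems with much longer proofs: Eynard's
intersection formula \cite{E}, the full BKMP conjecture
\cite{EO2, FLZ}, or the recursion for hypergeometric tau functions
\cite{BDKS}.

In this paper we single out one point $y$ of the curve, and leave
the others encoded in the formal variables $p_1,p_2,\dots$ of the
generating series $F$. With $\Delta=\sum mx^m\partial/\partial p_m$
and $J=\sum p_mx^{-m}+\Delta F$, the Cut-Join Equation gives
\begin{equation} \label{E:intro}
\Big(\frac{\partial}{\partial f}+L\Big)J
+\frac12\,x\frac{\partial}{\partial x}\big(J^2+\epsilon\Delta^2F\big)=0,
\end{equation}
where $\epsilon$ records the genus and $L$ is a linear operator that
does not involve $x$. At the critical point of $x$, the polar part
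of $J$ is odd under the local involution. By \eqref{E:intro} the
same holds for $J^2+\epsilon\Delta^2F$. Hence the residue of this
expression against the recursion kernel vanishes, and this vanishing
is the recursion. No Symmetrized Cut-Join Equation is needed. All
the terms that cut or join the other points are contained in $L$ and
never have to be evaluated. Neither do the individual residues on
the right hand side of the recursion. The only theorem we quote is
the original Cut-Join Equation, which is also the starting point of
\cite{C2, Z}.

Several ingredients are borrowed. The parity argument at the
critical point is due to \cite{EMS}. The two parity statements above
are the linear and quadratic loop equations of \cite{BEO, BS}, and
Lemma \ref{L:res} is a form of the usual way of solving them. The
operator $\Delta$ is the loop insertion operator of matrix models;
Kazarian and Zograf \cite{KZ} use such an operator to pass from
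Virasoro constraints to the recursion. It is known that the cut-join
operator is the cubic Hamiltonian of a free boson and generates the
change of framing \cite{ADKMV}, and that it quantizes the Hopf
equation \cite{Du}; Hahn and Kramer \cite{HK} use the corresponding
classical flows to find spectral curves. Our contribution is to use
the equation of motion \eqref{E:intro} in place of the symmetrized
equation, so that the quadratic loop equation follows at once from
the linear one.

Section \ref{Sec2} recalls the Cut-Join Equation, and Section
\ref{Sec3} states the theorem. Section \ref{Sec4} contains two local
lemmas. We derive \eqref{E:intro} in Section \ref{Sec5} and finish
the proof in Section \ref{Sec6}.

\section{Mari\~no-Vafa Integrals and the Cut-Join Equation} \label{Sec2}

Let $\Lambda_g^\vee(u)=u^g-\lambda_1u^{g-1}+\cdots+(-1)^g\lambda_g$,
and put
$$
\Gamma_g(f)=\Lambda_g^\vee(1)\Lambda_g^\vee(f)\Lambda_g^\vee(-f-1),
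\qquad
c_m=\frac{\prod_{j=1}^{m-1}(mf+j)}{(m-1)!}.
$$
For $g\geq0$ and an ordered tuple $\mu=(\mu_1,\dots,\mu_n)$ of
$n\geq1$ positive integers, define the polynomial in $f$
$$
F_{g;\mu}=(-1)^{g+n}(f(f+1))^{n-1}c_{\mu_1}\cdots c_{\mu_n}
\int_{\overline{\sM}_{g,n}}\frac{\Gamma_g(f)}{\prod_{i=1}^n(1-\mu_i\psi_i)}.
$$
As usual, the integral means $\mu_1^{-2}$ for $(g,n)=(0,1)$ and
$(\mu_1+\mu_2)^{-1}$ for $(g,n)=(0,2)$. Set
$$
F=\sum_{g\geq0,\,n\geq1}\frac{\epsilon^g}{n!}\sum_{\mu}
F_{g;\mu}\,p_{\mu_1}\cdots p_{\mu_n},
\qquad \partial_i=\frac{\partial}{\partial p_i}.
$$

\begin{theorem}[Cut-Join Equation, {\cite[Theorem 2]{LLZ}}]
\begin{equation} \label{E:CJ}
\frac{\partial F}{\partial f}+\frac12\sum_{i,j\geq1}\Big(
ij\,p_{i+j}\big(\epsilon\,\partial_i\partial_jF+\partial_iF\,\partial_jF\big)
+(i+j)\,p_ip_j\,\partial_{i+j}F\Big)=0.
\end{equation}
\end{theorem}

We have only rescaled the variables. The series $\mathcal{C}$ of
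\cite{LLZ} is $-\lambda^{-2}F$, with $f=\tau$,
$\epsilon=-\lambda^2$, and $p_m$ replaced by
$-(\sqrt{-1})^{m+1}\lambda p_m$.

\section{The BKMP Conjecture} \label{Sec3}

Let $f\in\mathbb{C}\setminus\{0,-1\}$ and $a=f/(f+1)$. Choose a
simply connected domain $U\subset\mathbb{C}^*$ containing $1$ and
$a$, and the branch of $\log y$ on $U$ with $\log1=0$. The function
$$
x=y^f(1-y)
$$
vanishes in $U$ only at $y=1$, where it is a local coordinate. Its
only critical point is $y=a$, and this point is nondegenerate. Let
$y\mapsto\bar y$ be the nontrivial involution near $a$ that
preserves $x$. Put
$$
t=\frac1{(f+1)y-f},\qquad
D=x\frac{\partial}{\partial x}=y(y-1)t\,\frac{\partial}{\partial y}
=\frac{t(t-1)(ft+1)}{f+1}\frac{\partial}{\partial t},
$$
and, for $b\geq0$,
\begin{equation} \label{E:phi}
\phi_b=D^b\Big(\frac{t-1}{f+1}\Big)=-D^{b+1}\log y.
\end{equation}
Each $\phi_b$ is a polynomial in $t$. For $2g-2+n>0$ define
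\begin{equation} \label{E:W}
W_g(y_1,\dots,y_n)=(-1)^{g+n}(f(f+1))^{n-1}\sum_{b_1,\dots,b_n\geq0}
\langle\tau_{b_1}\cdots\tau_{b_n}\Gamma_g(f)\rangle
\prod_{i=1}^nd\phi_{b_i}(y_i),
\end{equation}
where the bracket is
$\int_{\overline{\sM}_{g,n}}\psi_1^{b_1}\cdots\psi_n^{b_n}\Gamma_g(f)$.
The sum is finite. We also set $W_{-1}=0$ and
$$
W_0(y_1,y_2)=B(y_1,y_2)=\frac{dy_1dy_2}{(y_1-y_2)^2},\qquad
K(y_0,y)=\frac{\frac12\big(\frac1{y_0-y}-\frac1{y_0-\bar y}\big)dy_0}
{(\log y-\log\bar y)\,dx/x}.
$$

\begin{theorem}[BKMP conjecture for $\mathbb{C}^3$] \label{T:main}
Let $g,n\geq0$ with $2g-1+n>0$, and let $N=\{1,\dots,n\}$. Then
\begin{equation} \label{E:TR}
W_g(y_0,y_N)=\Res_{y=a}K(y_0,y)\Big[W_{g-1}(y,\bar y,y_N)
+\sideset{}{'}\sum_{h,I}W_h(y,y_I)\,W_{g-h}(\bar y,y_{N\setminus I})\Big],
\end{equation}
where the sum is over $0\leq h\leq g$ and $I\subset N$, omitting
$(h,I)=(0,\emptyset)$ and $(g,N)$.
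\end{theorem}

The recursion determines all the forms \eqref{E:W}, by induction on
$2g-2+n$. In \cite{C2} the first two are taken as initial
conditions:
$$
W_0(y_1,y_2,y_3)=-\frac{f^2}{f+1}dt_1dt_2dt_3,\qquad
W_1(y)=\frac{(1+f+f^2)\,d\phi_0-f(f+1)\,d\phi_1}{24}.
$$
These values follow from \eqref{E:W}, because
$\Gamma_1(f)=(1+f+f^2)\lambda_1-f(f+1)$ and both $\psi_1$ and
$\lambda_1$ have degree $1/24$ on $\overline{\sM}_{1,1}$. We will
prove \eqref{E:TR} in these two cases as well.

The forms are related to $F$ by their expansions at $y=1$. These are
standard (compare \cite{Z}), and we include the proof. Write
$x_i=x(y_i)$ and
$d\mathbf{x}^\mu=d(x_1^{\mu_1})\cdots d(x_n^{\mu_n})$.

\begin{lemma} \label{L:exp}
The series $\sum_\mu F_{g;\mu}\,d\mathbf{x}^\mu$, summed over tuples
of length $n$, is the expansion at $y_1=\dots=y_n=1$ of
$$
\log y_1\,\frac{dx_1}{x_1},\qquad
B(y_1,y_2)-\frac{dx_1dx_2}{(x_1-x_2)^2},\qquad
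W_g(y_1,\dots,y_n)
$$
for $(g,n)=(0,1)$, for $(g,n)=(0,2)$, and for $2g-2+n>0$,
respectively.
\end{lemma}

\begin{proof}
Both $\phi_0$ and $\log y$ vanish at $y=1$, and
$\phi_0\,dx/x=-dy/y$. With $z=1-y$, the coefficient of $x^m$ in
$\phi_0$ is therefore $\Res_{z=0}z^{-m}(1-z)^{-mf-1}dz=c_m$. Hence
$\phi_b=\sum_{m\geq1}c_mm^bx^m$ and
$\log y=-\sum_{m\geq1}c_mx^m/m$. This gives the first and third
cases.

The second form is $d_1d_2\ell$, where
$\ell=\log\frac{y_2-y_1}{x_1-x_2}$ is holomorphic at $x_1=x_2=0$. We
have $Dy=((f+1)y-1-ft)/(f+1)^2$ and
$t_1-t_2=-(f+1)t_1t_2(y_1-y_2)$, so
$$
(D_1+D_2)\ell=\frac{D_1y_1-D_2y_2}{y_1-y_2}-1=\frac{f}{f+1}(t_1t_2-1).
$$
Since $t=1+(f+1)\phi_0$, the coefficient of $x_1^kx_2^m$ in $\ell$,
for $k,m\geq1$, is $f(f+1)c_kc_m/(k+m)=F_{0;(k,m)}$.
\end{proof}

\section{Residue Calculus} \label{Sec4}

From now on $f$ varies in a small disc around an arbitrary
$f_0\neq0,-1$, and $\partial/\partial f$ is taken at fixed $x$. Near
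$y=a$ choose a coordinate $v$, holomorphic in $(y,f)$, such that
$x=x(a)+v^2$. The involution is $v\mapsto-v$. By a \emph{germ} we
mean a function $G(v,f)$ such that $v^kG$ is holomorphic near
$(0,f_0)$ for some $k$. Write $\bar G(v,f)=G(-v,f)$, and define
$$
\sA=\{G:\ G+\bar G\text{ is holomorphic}\}.
$$
Thus $G\in\sA$ means that $G$ contains no negative even power of
$v$. The space $\sA$ contains every germ with at most a simple pole,
and it is a module over the even holomorphic germs. We write
$G\equiv H$ if $G-H\in\sA$.

\begin{lemma} \label{L:A}
Let $G$ and $H$ be germs.
\begin{enumerate}
\item[(i)] $G\in\sA$ if and only if $DG\in\sA$. In particular
$\phi_b\in\sA$, by \eqref{E:phi}.
\item[(ii)] If $G\in\sA$, then $\partial G/\partial f\in\sA$.
\item[(iii)] If $G,H\in\sA$, then $-GH\equiv G\bar H$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\partial/\partial x$ sends $v^k$ to
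$\frac k2v^{k-2}$, and $x$ is an even holomorphic unit. This gives
(i). For (ii), use
$\frac{\partial}{\partial f}=\frac{\partial}{\partial f}\big|_v
-\frac{d\,x(a)}{df}\frac{\partial}{\partial x}$.
For (iii), note that $H+\bar H$ is even and holomorphic, so that
$G(H+\bar H)\in\sA$.
\end{proof}

Fix $y_0\neq a$. For a germ $G$ put
$$
\rho(G)=\Res_{y=a}K(y_0,y)\,G\,\Big(\frac{dx}{x}\Big)^2.
$$

\begin{lemma} \label{L:res}
The map $\rho$ vanishes on $\sA$, and
$\rho(2\phi_{b+1}\log y)=d\phi_b(y_0)$ for $b\geq0$.
\end{lemma}

\begin{proof}
As a function of $v$, the expression $K\,dx/x$ is a quotient of two
odd holomorphic germs, and the denominator has a simple zero. So it
is even and holomorphic. Since $dx/x=2v\,dv/x$, only the negative
even powers of $v$ in $G$ contribute to $\rho(G)$. This proves the
first claim.

Since $\log y+\log\bar y$ is even and holomorphic, we have
$2\phi_{b+1}\log y\equiv\phi_{b+1}(\log y-\log\bar y)$. Therefore
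$$
\rho(2\phi_{b+1}\log y)
=\frac{dy_0}2\Res_{y=a}\Big(\frac1{y_0-y}-\frac1{y_0-\bar y}\Big)d\phi_b(y)
=dy_0\Res_{y=a}\frac{d\phi_b(y)}{y_0-y}=d\phi_b(y_0).
$$
For the second equality, substitute $y\mapsto\bar y$ in the second
term and use that $\phi_b+\bar\phi_b$ is holomorphic. The third is
the residue theorem on $\mathbb{P}^1$, where the only pole of
$\phi_b$ is $a$.
\end{proof}

\section{The Hopf Equation} \label{Sec5}

We work with formal power series in $\epsilon,p_1,p_2,\dots$ whose
coefficients are Laurent series in $x$. Define
$$
\Delta=\sum_{m\geq1}mx^m\partial_m,\qquad
P=\sum_{m\geq1}p_mx^{-m},\qquad J=P+\Delta F,
$$
and let $L$ be the linearization of the sum in \eqref{E:CJ}:
$$
L=\frac12\sum_{i,j\geq1}\Big(
ij\,p_{i+j}\big(\epsilon\,\partial_i\partial_j+2(\partial_iF)\,\partial_j\big)
+(i+j)\,p_ip_j\,\partial_{i+j}\Big).
$$
Because of the factors $p_{i+j}$ and $p_ip_j$, only finitely many
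pairs $(i,j)$ contribute to a given monomial. So each coefficient of
$LG$ is a finite $\mathbb{Q}[f]$-linear combination of coefficients
of $G$.

\begin{proposition} \label{P:Hopf}
$\displaystyle\Big(\frac{\partial}{\partial f}+L\Big)J
+\frac12D\big(J^2+\epsilon\Delta^2F\big)=0$.
\end{proposition}

\begin{proof}
Apply the derivation $\Delta$ to \eqref{E:CJ}. It falls either on
$F$ or on an explicit factor $p_m$, and $\Delta p_m=mx^m$. We get
$$
\Big(\frac{\partial}{\partial f}+L\Big)\Delta F
+\frac12D\big((\Delta F)^2+\epsilon\Delta^2F\big)
+\sum_{i,j\geq1}i(i+j)x^ip_j\,\partial_{i+j}F=0.
$$
The definitions of $L$ and $P$ give directly
$$
\Big(\frac{\partial}{\partial f}+L\Big)P+\frac12D(P^2)
-\sum_{i,j\geq1}ij\,x^{-j}p_{i+j}\,\partial_iF=0.
$$
The last terms of these two equations are the parts with $k>m$ and
with $k<m$ of
$$
D(P\,\Delta F)=\sum_{k,m\geq1}(k-m)k\,x^{k-m}p_m\,\partial_kF.
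$$
Adding the two equations proves the proposition.
\end{proof}

We now read the coefficients as functions on the curve. For a series
$G$ and a tuple $\mu$ of length $n\geq0$, let $G_{g;\mu}$ be the
coefficient of $\epsilon^g$ in
$\partial_{\mu_1}\cdots\partial_{\mu_n}G$ at $p=0$. This agrees with
the notation $F_{g;\mu}$. For $(g,n)\neq(0,0)$, Lemma \ref{L:exp}
gives the following expansions at $y_1=\dots=y_n=1$:
\begin{equation} \label{E:dict}
\begin{aligned}
W_g(y,y_N)&=\frac{dx}{x}\sum_\mu J_{g;\mu}\,d\mathbf{x}^\mu,\\
W_g(y,y,y_N)&=\Big(\frac{dx}{x}\Big)^2\sum_\mu(\Delta^2F)_{g;\mu}\,d\mathbf{x}^\mu.
\end{aligned}
\end{equation}
The first line includes the case $W_0(y,y_1)=B(y,y_1)$, because $P$
contributes
$$
\frac{dx}{x}\sum_{m\geq1}x^{-m}d(x_1^m)=\frac{dx\,dx_1}{(x-x_1)^2}
\qquad(|x_1|<|x|).
$$
For $(g,n)=(0,0)$ the same lemma gives $J_{0;\emptyset}=\log y$ and
$(\Delta^2F)_{0;\emptyset}(dx/x)^2=S$. Here $S$ is the restriction
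of $B-dx_1dx_2/(x_1-x_2)^2$ to the diagonal, that is,
$-\frac16dy^2$ times the Schwarzian derivative of $x(y)$. In
particular, all coefficients of $J$ and $\Delta^2F$ extend to
meromorphic functions of $(y,f)$ for $y\in U$, and define germs at
$a$.

\section{Proof of the Recursion} \label{Sec6}

\begin{proposition} \label{P:loop}
All coefficients of $J$ and of $J^2+\epsilon\Delta^2F$ lie in $\sA$.
\end{proposition}

\begin{proof}
The function $J_{0;\emptyset}=\log y$ is holomorphic at $a$. The
Taylor coefficients of $B(y,y_1)$ at $y_1=1$ are holomorphic at
$y=a$, so $J_{0;(m)}$ has at most a simple pole there. Every other
$J_{g;\mu}$ is a finite $\mathbb{Q}[f]$-linear combination of the
$\phi_{b+1}$, by \eqref{E:W} and \eqref{E:dict}. Thus all
coefficients of $J$ lie in $\sA$.

Each coefficient of the equation in Proposition \ref{P:Hopf} is an
identity near $y=1$ among finitely many functions that are
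meromorphic for $y\in U$; note that
$\frac{\partial}{\partial f}=\frac{\partial}{\partial f}\big|_y-(\log y)D$.
By the identity theorem it also holds near $y=a$. The coefficients
of $(\partial/\partial f+L)J$ lie in $\sA$, by Lemma \ref{L:A}(ii)
and the finiteness property of $L$. Hence so do those of
$D(J^2+\epsilon\Delta^2F)$, and Lemma \ref{L:A}(i) finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\mu$ have length $n$. By the Leibniz rule, the relation
$(J^2+\epsilon\Delta^2F)_{g;\mu}\equiv0$ reads
\begin{equation} \label{E:quad}
2J_{g;\mu}\log y\equiv-(\Delta^2F)_{g-1;\mu}
-\sideset{}{'}\sum_{h,I}J_{h;\mu_I}\,J_{g-h;\mu_{N\setminus I}}.
\end{equation}
Expand the square bracket in \eqref{E:TR} as
$(dx/x)^2\sum_\mu R_\mu\,d\mathbf{x}^\mu$. We claim that
\begin{equation} \label{E:final}
2J_{g;\mu}\log y\equiv R_\mu.
\end{equation}

If $(g,n)\neq(1,0)$, the right hand side of \eqref{E:quad} is a
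linear combination of products $-GH$ with $G,H\in\sA$. The factors
are two coefficients of $J$ or, in the first term, two of the
functions $\phi_{b+1}$. By \eqref{E:dict} and the invariance of
$dx/x$ under the involution, replacing each $-GH$ by $G\bar H$ gives
exactly $R_\mu$. So \eqref{E:final} follows from Lemma
\ref{L:A}(iii).

If $(g,n)=(1,0)$, we need $(S+B(y,\bar y))/(dx/x)^2\in\sA$. Write
$B=\big((v_1-v_2)^{-2}+r(v_1,v_2)\big)dv_1dv_2$ with $r$
holomorphic. Since $x_1-x_2=v_1^2-v_2^2$, we find
$$
S=\Big(\frac1{4v^2}+r(v,v)\Big)dv^2,\qquad
B(y,\bar y)=-\Big(\frac1{4v^2}+r(v,-v)\Big)dv^2.
$$
The sum vanishes at $v=0$, so its quotient by $(dx/x)^2$ has at most
a simple pole. This proves \eqref{E:final} in all cases.

Now apply $\rho$ to \eqref{E:final}. Since $J_{g;\mu}$ is a linear
combination of the $\phi_{b+1}$, Lemma \ref{L:res} gives
$$
J_{g;\mu}(y_0)\,\frac{dx_0}{x_0}=\rho(R_\mu).
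$$
These are the coefficients of $d\mathbf{x}^\mu$ on the two sides of
\eqref{E:TR}. Indeed, the residue is an integral over a small circle
around $a$, so it commutes with Taylor expansion at
$y_1=\dots=y_n=1$. Both sides of \eqref{E:TR} are holomorphic in
$y_1,\dots,y_n\in\mathbb{C}\setminus\{a\}$, and therefore they are
equal.
\end{proof}

\end{document}
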